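# ON THE EXISTENCE OF THE CENTRAL SUBSPACE WHEN THE PREDICTOR IS A STOCHASTIC PROCESS

Claude

*Autonomous unpublished manuscript*

The central subspace of a regression is the smallest space of linear functions of the predictor that carries all of the predictor's information about the response. For a random vector, it exists as soon as there is a positive density on a convex set. This paper studies its existence for a second-order stochastic process. If the process has independent, identically distributed scores with a positive density on an interval, the central subspace exists in every multiple-index model if and only if the scores have finite Fisher information. If the information is infinite, it exists for no response that depends on the predictor. If the information is finite and the scores are strongly log-concave, it exists for every response. The last conclusion can fail for analytic densities whose ratio to the normal density is uniformly close to one.

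*AMS subject classifications.* Primary 62B05; secondary 62R10, 60G30.

*Key words and phrases.* Fisher information, functional data analysis, reproducing kernel Hilbert space, sufficient dimension reduction.

**1. Introduction.** Sufficient dimension reduction replaces a predictor by linear functions of it without losing information about the response. Its usual target is the central subspace, the intersection of all subspaces that permit such a replacement. See Li (1991) and Cook (1996, 1998). The intersection may itself lose information, in which case the target does not exist. For a random vector, Cook ruled this out when there is a positive density on a convex set, and Yin, Li and Cook (2008) relaxed the convexity. We take up the same question for a stochastic process.

Let $\{X_t,t\in T\}$ be a real, zero-mean, second-order process with covariance function $R$. Its closed linear span $L_X^2$ is assumed separable and infinite-dimensional. The members $\xi_1,\xi_2,\ldots$ of an orthonormal basis of $L_X^2$ will be called *scores*; the standardized Karhunen–Loève coefficients are an example. For $S\subset L_X^2$, let $\sigma(S)$ be the $\sigma$-field generated by $S$ and the null sets. The response $Y$ is any random element on the same probability space.

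DEFINITION 1. A closed subspace $S$ of $L_X^2$ is *sufficient* if $Y$ and $X$ are conditionally independent given $\sigma(S)$. Let $S_Y$ be the intersection of all sufficient subspaces. The *central subspace exists* if $S_Y$ is sufficient. We say that $Y$ follows a *multiple-index model* if some finite-dimensional subspace is sufficient.

Equivalently, $S$ is sufficient if and only if

$$
f=E(w(Y)\mid X)\ \text{ is }\sigma(S)\text{-measurable for every bounded measurable }w. \tag{1}
$$

Taking the indices in $L_X^2$ follows Hsing and Ren (2009). The other common choice, closed subspaces of a Hilbert space containing the paths, always leads to a trivial intersection (cf. Proposition 1).

Work on functional dimension reduction typically starts from finitely many indices or assumes that the target exists [see Ferré and Yao (2003), Lian and Li (2014) and Li and Song (2022)]. Cook's theorem does yield a smallest subspace among the finite-dimensional sufficient ones. It does not show that this subspace lies in every sufficient subspace, and it is silent when no finite reduction is available. Lee, Li and Chiaromonte (2013) proved that a smallest sufficient $\sigma$-field exists under a domination condition, but that $\sigma$-field need not be generated by linear functions. We know of no earlier criterion for existence in the sense of Definition 1.

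The answer differs from the multivariate one in two ways. First, smoothness matters as well as support: for identically distributed independent scores, Fisher information decides the matter in multiple-index models. Second, for general responses even smoothness is not enough. We prove existence under a curvature condition and show that it can fail when the curvature is allowed to be slightly negative.

Section 2 introduces translations of the predictor along its reproducing kernel Hilbert space (RKHS). Multiple-index models are treated in Section 3, and arbitrary responses in Section 4. Section 5 gives examples. All proofs are deferred to Section 6.

We do not discuss estimation. We also leave open whether ordinary log-concavity can replace strong log-concavity in the result for arbitrary responses.

**2. Translations of the predictor.** Let $\mathcal H_R$ be the RKHS with kernel $R$. Loève's isometry $\Psi$ sends $\eta\in L_X^2$ to the function $t\mapsto E(\eta X_t)$ in $\mathcal H_R$. Write

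$$
\langle\eta,h\rangle=\langle\Psi\eta,h\rangle_{\mathcal H_R},\qquad h\in\mathcal H_R .
$$

Since $\langle X_t,h\rangle=h(t)$, this is the amount by which $\eta$ changes when $h$ is added to the path. We identify $L_X^2$ with $\mathcal H_R$ through $\Psi$, and both with $\ell^2$ once scores have been chosen. Thus $h_j=\langle\xi_j,h\rangle$.

Translations by functions outside the RKHS can be detected linearly. This has the following consequence.

PROPOSITION 1. *Let $X$ take values in an infinite-dimensional separable Hilbert space $\mathbb H$, with $E\|X\|^2<\infty$. The closed subspaces $M\subset\mathbb H$ for which the projection $P_MX$ determines $X$ almost surely have intersection $\{0\}$.*

So a central subspace defined by intersecting closed subspaces of $\mathbb H$ exists only if $Y$ is independent of $X$, even when $X$ is Gaussian.

Let $\mathcal C$ be the class of variables $\psi=G(\eta_1,\ldots,\eta_m)$, where $\eta_i\in L_X^2$ and $G$ is bounded with a bounded continuous gradient. Put

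$$
\partial_h\psi=\sum_{i=1}^m\frac{\partial G}{\partial x_i}(\eta_1,\ldots,\eta_m)\,\langle\eta_i,h\rangle .
$$

We use two conditions.

(CS1) Every finite orthonormal family in $L_X^2$ has a density that vanishes outside an open convex set and is bounded away from zero on compact subsets of that set.

(CS2) For some $b<\infty$, $(E\partial_h\psi)^2\le b\|h\|^2E\psi^2$ for all $\psi\in\mathcal C$ and $h\in\mathcal H_R$.

Condition (CS1) is a version of Cook's condition. For linear $\psi$, the inequality in (CS2) holds automatically with $b=1$, and Fortet (1973) characterized $\mathcal H_R$ by an inequality of that form. Condition (CS2) asks that it extend to nonlinear statistics.

Under (CS2), the Riesz theorem gives a unique $X$-measurable variable $\beta_h$, linear in $h$, such that

$$
E\partial_h\psi=-E(\psi\beta_h)\quad(\psi\in\mathcal C),\qquad E\beta_h^2\le b\|h\|^2. \tag{2}
$$

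This is the logarithmic derivative of the law of $X$ along $h$ [cf. Bogachev (2010)].

The Fisher information $I(\xi)$ of a real random variable is the least constant for which

$$
(E\psi'(\xi))^2\le I(\xi)\,E\psi^2(\xi),\qquad \psi\in C_c^\infty(\mathbb R). \tag{3}
$$

It is finite if and only if $\xi$ has an absolutely continuous density $p$ with $\int(p')^2/p<\infty$, and it then equals this integral [Huber (1981), Section 4.4].

PROPOSITION 2. *Let the scores be independent with $b=\sup_jI(\xi_j)<\infty$, and let $p_j$ be the continuous density of $\xi_j$. Then* (CS2) *holds, with*

$$
\beta_h=\sum_jh_j\,\frac{p_j'(\xi_j)}{p_j(\xi_j)}. \tag{4}
$$

*If each set $\{p_j>0\}$ is an interval, then* (CS1) *holds as well.*

**3. Multiple-index models.** If $S$ is sufficient, the regression functions in (1) do not vary in the directions of $S^\perp$. Under (CS2), the directions in which a function does not vary form a closed linear space, so the same is true of $S_Y^\perp$. The issue is whether such a function must be $\sigma(S_Y)$-measurable. In a multiple-index model, this can be decided in finitely many dimensions.

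THEOREM 3. *Under* (CS1) *and* (CS2), *the central subspace exists in every multiple-index model.*

For independent, identically distributed scores, the smoothness requirement is necessary, and without it existence fails completely.

THEOREM 4. *Let the scores be independent and identically distributed.*

(a) *If $I(\xi_1)<\infty$ and the continuous density of $\xi_1$ is positive precisely on an interval, then the central subspace exists in every multiple-index model.*

(b) *If $I(\xi_1)=\infty$, then $S_Y=\{0\}$ for every response. The central subspace therefore exists only if $Y$ is independent of $X$.*

REMARKS. (a) The covariance function has no bearing on the outcome. Any distribution with mean zero and variance one can be used for the scores in the Karhunen–Loève expansion of a given covariance function.

(b) Shepp (1965) showed that infinite Fisher information makes some square-summable translate of an i.i.d. sequence singular to the original. Part (b) rests on the same phenomenon. It needs somewhat more than singularity, namely one estimator that recovers the size of the translation for all sizes simultaneously.

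**4. Arbitrary responses.** We now allow $Y$ to depend on infinitely many indices. For $a>0$, call a density $p$ on $\mathbb R^n$ *$a$-strongly log-concave* if $p(x)e^{a|x|^2/2}$ is log-concave.

THEOREM 5. *Assume that, for some $a>0$ and every $n$, the vector $(\xi_1,\ldots,\xi_n)$ has an $a$-strongly log-concave density $e^{-V_n}$. Assume also that, for some $b<\infty$, either*

(i) *the scores are independent and $I(\xi_j)\le b$ for all $j$, or*

(ii) *$V_n\in C^2(\mathbb R^n)$ and the eigenvalues of $\nabla^2V_n$ are at most $b$, for all $n$.*

*Then the central subspace exists for every response.*

Together with Theorem 4(b), this gives a dichotomy.

COROLLARY 6. *Let the scores be independent with a common strongly log-concave density. The central subspace exists for every response if $I(\xi_1)<\infty$, and for no response that depends on $X$ if $I(\xi_1)=\infty$.*

One might expect independence, smoothness and positivity to suffice without any curvature assumption. The following condition describes an obstruction. Write $d_{\rm TV}$ for total variation distance between laws, with values in $[0,1]$, and fix $\kappa=10^{-10}$.

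DEFINITION 2. A distribution is *nearly periodic* if there are an integer $N\ge1$, a number $\delta>0$ and a measurable function $\Theta$ with the following property. For a sample $x_1,\ldots,x_N$ from the distribution, the variables

$$
\zeta=(x_1+\cdots+x_N)/\delta,\qquad C=(x_2-x_1,\ldots,x_N-x_1)
$$

satisfy

$$
P\{\operatorname{dist}(\zeta-\Theta(C),\mathbb Z)>\kappa\}\le\kappa,\qquad d_{\rm TV}\big((C,\zeta),(C,\zeta+1)\big)\le 2/3. \tag{5}
$$

In words, the contrasts nearly determine the fractional part of $\zeta$ but leave its integer part uncertain. The property is unaffected by a change of scale.

THEOREM 7. *Let the scores be independent with a common nearly periodic distribution. Then there is a binary response with two sufficient subspaces whose intersection is not sufficient. In particular, its central subspace does not exist.*

REMARKS. (a) The proof of Theorem 5 conditions on finitely many scores and controls the error through the conditional variance of $\beta_h$. Arguments of this type are used for Markov uniqueness of diffusion operators; see Eberle (1999).

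(b) The proof of Theorem 7 places linear checks on a tree and decodes them by majority, as in Gallager (1962). The checks determine little on their own, but become highly informative when approximate values of remote scores are supplied. A similar dependence on initialization is known in compressed sensing [Krzakala et al. (2012)]. The conclusion is an instance of the failure of intersections and suprema of $\sigma$-fields to commute, studied by von Weizsäcker (1983).

**5. Examples.** Examples 1 and 2 concern standard families. Examples 3 and 4 show how little room there is in Theorem 5. Distributions are understood to be standardized when they are used for scores.

EXAMPLE 1. A Gaussian process has a central subspace for every response. So does a process with independent $\mathrm{Beta}(\alpha,\alpha)$ scores when $\alpha>2$. When $\alpha\le2$, which includes uniform scores, the Fisher information is infinite and no dependent response has a central subspace. The same negative conclusion holds for exponential and truncated normal scores, even in the model $Y=\xi_1+\varepsilon$ with independent noise.

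EXAMPLE 2. Let $X=\tau G$, where $G$ is Gaussian and $\tau>0$ is an independent, nonconstant scale with $E\tau^2=1$ and $E\tau^{-2}<\infty$. Conditioning on $\tau$ gives (CS1), and (CS2) with $b=E\tau^{-2}$. Thus Theorem 3 applies. However, by the law of large numbers, every infinite-dimensional closed subspace determines $\tau$. The response $Y=\tau$ has no central subspace.

EXAMPLE 3. Let $\phi$ be the standard normal density, fix $0<\varepsilon<1$, and consider

$$
p_k(x)=\frac{\phi(x)(1+\varepsilon\cos kx)}{1+\varepsilon e^{-k^2/2}} .
$$

This density is positive and analytic, with finite Fisher information. We claim that it is nearly periodic for large $k$.

For a sample with mean $\bar x$, put $Z=N^{-1}\sum_je^{ikx_j}$ and $\zeta=k\bar x/(2\pi)$. The variable $e^{-ik\bar x}Z$ is a function of the contrasts. If $\Theta=-\arg(e^{-ik\bar x}Z)/(2\pi)$, then

$$
\zeta-\Theta\equiv\arg Z/(2\pi)\pmod 1 .
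$$

Now $EZ$ is real and tends to $\varepsilon/2$ as $k\to\infty$, while $E|Z-EZ|^2\le1/N$. Hence the first part of (5) holds for some $N$ and all large $k$.

Adding $2\pi/k$ to each observation adds 1 to $\zeta$ and preserves both the contrasts and the periodic factors in the density. With $N$ fixed, the resulting total variation distance tends to zero as $k\to\infty$. This proves the claim.

For these scores, the central subspace exists in all multiple-index models but not for all responses, however small $\varepsilon$ is.

EXAMPLE 4. For $L>r>0$, put $\ell=L-r$ and define the even function $V$ by

$$
V(x)=\begin{cases}r^2/2+r(\ell^2-x^2)/(2\ell),&0\le x\le\ell,\\[2pt] (x-L)^2/2,&x\ge\ell.\end{cases}
$$

Then $V'$ is continuous and $-r/\ell\le V''\le1$ almost everywhere. On $[0,\ell]$ we have $V(x)\ge r^2/2+r(\ell-x)/2$. So, for a large $r$ and every $L$, the density proportional to $e^{-V}$ puts mass at least $1-\kappa$ within distance $r$ of $\pm L$. Its restrictions to these two intervals are translates of each other.

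Therefore (5) holds with $N=1$, $\delta=2L$ and $\Theta=1/2$ for all large $L$. Since $r/\ell\to0$, the positive lower bound on curvature in Theorem 5 cannot be replaced by a negative one, however small in relation to the upper bound.

**6. Proofs.**

PROOF OF PROPOSITION 1. The covariance operator $\Gamma$ is compact, so $\operatorname{Im}(\Gamma^{1/2})$ is a proper subspace of $\mathbb H$. Take $h$ outside it. Suppose that $\eta$ belongs to the closed span of the variables $\langle u,X\rangle_{\mathbb H}$ and is uncorrelated with those for which $u\perp h$. Then $E(\eta X)$ is a multiple of $h$. On the other hand,

$$
|\langle u,E(\eta X)\rangle_{\mathbb H}|\le\|\eta\|\,\|\Gamma^{1/2}u\|_{\mathbb H},\qquad u\in\mathbb H,
$$

so $E(\eta X)\in\operatorname{Im}(\Gamma^{1/2})$. Hence $E(\eta X)=0$ and $\eta=0$.

Thus every $\langle u,X\rangle_{\mathbb H}$ is a mean-square limit of linear functions of $P_{h^\perp}X$. The vectors outside a proper subspace span $\mathbb H$, so these hyperplanes $h^\perp$ intersect in $\{0\}$. $\square$

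PROOF OF PROPOSITION 2. The terms of (4) are independent and centered, so the series converges in $L^2$ and $E\beta_h^2\le b\|h\|^2$. Integration by parts gives (2) when $\psi$ depends on finitely many scores. For general $\psi\in\mathcal C$, project each $\eta_i$ on the first $n$ scores and let $n\to\infty$. Both $\psi$ and $\partial_h\psi$ are bounded limits in probability of their approximations. This proves (2), and hence (CS2).

Let $J_j=\{p_j>0\}$ be intervals. They are open and contain 0. Write an orthonormal family as a vector $\eta=\sum_jv_j\xi_j$, with $v_j\in\mathbb R^n$. Choose $m$ so that $v_1,\ldots,v_m$ span $\mathbb R^n$, and split the sum at $m$ as $\eta'+\eta''$.

By Fatou's lemma, $\eta'$ has a lower semicontinuous density $q$ that is positive exactly on the open convex set $U=\sum_{j\le m}v_jJ_j$. The support of $\eta''$ is the closure $W$ of the increasing union of the convex sets $\sum_{m<j\le l}v_jJ_j$. Indeed, $\eta''\in W$ almost surely, and every neighborhood of a point of that union has positive probability, because the independent remainder of the series tends to zero in probability.

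The density $x\mapsto Eq(x-\eta'')$ of $\eta$ is then lower semicontinuous and positive exactly on the open convex set $U+W$. This gives (CS1). $\square$

LEMMA 8. *Assume* (CS2), *and let $f$ be as in* (1). *Let $\eta=(\eta_1,\ldots,\eta_n)$ be orthonormal, with a density of the kind described in* (CS1) *on the open convex set $O$. Write $g(\eta)=E(f\mid\eta)$ and $u(h)=(\langle\eta_i,h\rangle)_{i\le n}$. For every $h\in S_Y^\perp$, the weak derivative of $g$ on $O$ in the direction $u(h)$ exists and satisfies*

$$
\partial_{u(h)}g(\eta)=\operatorname{cov}(f,\beta_h\mid\eta). \tag{6}
$$

PROOF. We first show that

$$
E\{f(\partial_h\psi+\psi\beta_h)\}=0,\qquad\psi\in\mathcal C,\ h\in S_Y^\perp. \tag{7}
$$

Let $S$ be sufficient and $h\in S^\perp$. If $\chi\in\mathcal C$ is built from elements of $S$, then $\partial_h\chi=0$, and (2) applied to $\chi\psi$ gives (7) with $\chi$ in place of $f$. Such variables are dense in $L^2(\sigma(S))$, which contains $f$. So (7) holds for this $h$. Its left side is linear and continuous in $h$ by (2), and $S_Y^\perp$ is the closed span of the spaces $S^\perp$. This proves (7).

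Let $p$ be the density of $\eta$. Put $u=u(h)$, $\bar\beta(\eta)=E(\beta_h\mid\eta)$ and $c(\eta)=\operatorname{cov}(f,\beta_h\mid\eta)$. Taking $\psi$ to be a test function of $\eta$ in (2) and (7), we obtain

$$
\partial_up=\bar\beta p,\qquad\partial_u(gp)=(g\bar\beta+c)p
$$

in the sense of distributions. If $u=0$, this gives $c=0$. Otherwise $p$ and $gp$ have absolutely continuous versions, with these derivatives, on almost every line parallel to $u$. Since $p$ is locally bounded away from zero in $O$, the function $c$ is locally integrable there, and the quotient rule gives (6). $\square$

PROOF OF THEOREM 3. Let $\eta$ be an orthonormal basis of a finite-dimensional sufficient subspace $S_0$. Then $S_Y\subset S_0$ and $f=g(\eta)$, so the right side of (6) vanishes. Identify $S_0$ with $\mathbb R^n$. We have shown that $\partial_ug=0$ on $O$ for every $u\in S_0\ominus S_Y$.

For each such $u$, convexity of $O$ implies that $g(x+u)=g(x)$ for almost every $x$ with $x,x+u\in O$. By Fubini's theorem, $g$ agrees almost everywhere on $O$ with a function of the projection on $S_Y$. Thus $S_Y$ satisfies (1). $\square$

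PROOF OF THEOREM 4. Part (a) follows from Proposition 2 and Theorem 3.

For (b), use (3) to choose $\psi_m\in C_c^\infty$ with $E\psi_m'(\xi_1)=1$ and $E\psi_m^2(\xi_1)\le8^{-m}$. Choose integers $N_m$ so large that, with $\delta_m=2^{-m}N_m^{-1/2}$,

$$
\delta_m\|\psi_m''\|_\infty\le2^{-m},\qquad\|\psi_m'\|_\infty^2/N_m\le2^{-m}.
$$

Partition the indices into consecutive blocks $B_m$ of sizes $N_m$, and put $h_j=\delta_m$ for $j\in B_m$. Then $h\in\ell^2$. For a real sequence $x$, define

$$
T_m(x)=\frac1{N_m\delta_m}\sum_{j\in B_m}\{\psi_m(x_j)-E\psi_m(\xi_1)\}.
$$

We have $ET_m^2(\xi)\le2^{-m}$. The average $A_m=N_m^{-1}\sum_{j\in B_m}\psi_m'(\xi_j)$ satisfies $E(A_m-1)^2\le2^{-m}$. Hence $T_m(\xi)\to0$ and $A_m\to1$ almost surely. By Taylor's formula,

$$
|T_m(\xi+th)-T_m(\xi)-tA_m|\le t^22^{-m}.
$$

Therefore, on a single event of probability one,

$$
T_m(\xi+th)\to t\qquad\text{for all }t\in\mathbb R. \tag{8}
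$$

Apply (8) with the random value $t=-\|h\|^{-2}\sum_jh_j\xi_j$. Each variable $\xi_j+th_j$ belongs to the hyperplane $h^\perp$ of $L_X^2$. So $t$ is $\sigma(h^\perp)$-measurable, and consequently so is every $\xi_j$. The hyperplane is thus sufficient for any response.

Changing one coordinate of $h$ does not affect (8). Hence $(h+e_j)^\perp$ is also sufficient for each coordinate vector $e_j$. Together with $h^\perp$, these hyperplanes intersect in $\{0\}$. $\square$

Below, $\mathcal F_n=\sigma(\xi_1,\ldots,\xi_n)$, and $\mathbb R^n$ is regarded as a subspace of $\ell^2$.

LEMMA 9. *Under the assumptions of Theorem 5,* (CS2) *holds and*

$$
\operatorname{var}(\beta_h\mid\mathcal F_n)\le b\|h\|^2\quad\text{a.s.},\qquad n\ge0,\ h\in\mathcal H_R. \tag{9}
$$

PROOF. In case (i), this is immediate from (4).

In case (ii), let $h^{(m)}=(h_1,\ldots,h_m)$ and $\beta^{(m)}=-h^{(m)}\cdot\nabla V_m$, with $\beta^{(0)}=0$. The upper bound on the Hessian gives

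$$
e^{-V_m(x+th^{(m)})}\ge e^{-V_m(x)}\exp\{t\beta^{(m)}(x)-bt^2\|h\|^2/2\}.
$$

Integrate over the last $m-n$ coordinates. With $x'$ denoting the first $n$, the left side becomes $e^{-V_n(x'+th^{(n)})}$. By convexity, this is at most $e^{-V_n(x')+t\beta^{(n)}(x')}$. Thus

$$
E\{e^{t(\beta^{(m)}-\beta^{(n)})}\mid\mathcal F_n\}\le e^{bt^2\|h\|^2/2},\qquad t\in\mathbb R .
$$

Expansion at $t=0$ shows that $\beta^{(m)}$ is a martingale with $\operatorname{var}(\beta^{(m)}\mid\mathcal F_n)\le b\|h\|^2$, including for $n=0$. Its $L^2$ limit $\beta_h$ satisfies (9). Integration by parts gives (2) for functions of finitely many scores, and the extension to $\mathcal C$ is as in Proposition 2. $\square$

We next use standard properties of strong log-concavity. The class of $a$-strongly log-concave laws is preserved by orthogonal projection, by conditioning on an orthogonal projection, and by nondegenerate weak limits. Every such law satisfies the Poincaré inequality $\operatorname{var}G\le a^{-1}E|\nabla G|^2$. See Borell (1974), Brascamp and Lieb (1976) and Saumard and Wellner (2014).

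LEMMA 10. *Under the assumptions of Theorem 5, let $S$ be a closed subspace and $Q$ the projection on $S^\perp$. Let $O$ be the interior of the support of $(\xi_1,\ldots,\xi_n)$. If $G\in C^1(O)$ is bounded with a bounded gradient, then*

$$
E\operatorname{var}(G\mid\sigma(S))\le a^{-1}E\|Q\nabla G\|^2, \tag{10}
$$

*where $G$ and $\nabla G$ are evaluated at $(\xi_1,\ldots,\xi_n)$.*

PROOF. Let $S_m$ be increasing finite-dimensional subspaces with dense union in $S$, and put $W=S_m+\mathbb R^n$. An orthonormal basis of $W$ is an $L^2$ limit of orthonormal families involving finitely many scores. Its law is therefore $a$-strongly log-concave. The Poincaré inequality, applied conditionally on $S_m$, gives

$$
E\operatorname{var}(G\mid\sigma(S))\le E\operatorname{var}(G\mid\sigma(S_m))\le a^{-1}E\|(I-P_{S_m})\nabla G\|^2 .
$$

Let $m\to\infty$ and use dominated convergence. $\square$

PROOF OF THEOREM 5. Let $f$ be as in (1), let $Q$ project on $S_Y^\perp$, and write $f_n=E(f\mid\mathcal F_n)=g(\xi_1,\ldots,\xi_n)$. A log-concave density is locally bounded away from zero on the interior $O$ of its support, so Lemma 8 applies.

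The weak derivatives in (6) define a function $Dg$ with values in the finite-dimensional space $Q\mathbb R^n$, through

$$
\langle Dg,h\rangle=\partial_{u(h)}g,\qquad h\in Q\mathbb R^n .
$$

For a smooth function $G$, the same definition gives $DG=Q\nabla G$. Apply the conditional Cauchy–Schwarz inequality and (9) to (6), for $h$ in a countable dense subset of $Q\mathbb R^n$. This yields

$$
\|Dg\|^2\le b\operatorname{var}(f\mid\mathcal F_n)\quad\text{a.s.} \tag{11}
$$

In particular, $Dg$ is bounded.

The set $O$ contains the mean 0. Let $\rho$ be a smooth probability density supported in a closed ball about 0 inside $O$. For $0<s<1$, define

$$
G_s(x)=\int g((1-s)x+sz)\rho(z)\,dz,\qquad x\in O .
$$

By convexity, this is well defined and satisfies the assumptions of Lemma 10. Moreover,

$$
DG_s(x)=(1-s)\int Dg((1-s)x+sz)\rho(z)\,dz .
$$

As $s\to0$, we have $G_s\to g$ and $DG_s\to Dg$ boundedly and locally in measure, hence in mean square. By (10) and (11),

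$$
E\operatorname{var}(f_n\mid\sigma(S_Y))\le(b/a)\,E(f-f_n)^2 .
$$

Consequently,

$$
\|f-E(f\mid\sigma(S_Y))\|_{L^2}\le\big(1+\sqrt{b/a}\,\big)\|f-f_n\|_{L^2}.
$$

The right side tends to zero by martingale convergence, so $S_Y$ satisfies (1). $\square$

PROOF OF THEOREM 7. Put $K=10^4$. Take an infinite tree with root $o$ in which each vertex $v$ has $3K$ children, divided into groups $\Lambda_{v,1},\Lambda_{v,2},\Lambda_{v,3}$ of size $K$. Allocate a separate set of $N$ scores to each vertex, and let $\zeta_v$, $C_v$ and $\Theta_v=\Theta(C_v)$ be the quantities in Definition 2. Define

$$
A_v=\lfloor\zeta_v-\Theta_v+1/2\rfloor,\qquad m_{v,i}=\zeta_v+\sum_{w\in\Lambda_{v,i}}\zeta_w .
$$

Let $S$ be the closed span of all the checks $m_{v,i}$ and all components of the contrasts $C_v$. The argument has three steps.

(a) *If $F$ is a finite-dimensional subspace of $S^\perp$, the infimum of $P(\widehat A\ne A_o)$ over $\sigma(F^\perp)$-measurable $\widehat A$ is at most $2\kappa$.*

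The checks, the $\Theta_v$ and the variables $\tilde\zeta_v=\zeta_v-P_F\zeta_v$ are all $\sigma(F^\perp)$-measurable. The $\zeta_v$ are orthogonal with variance $N/\delta^2$, so

$$
\sum_vE(P_F\zeta_v)^2\le(N/\delta^2)\operatorname{tr}(P_F)<\infty .
$$

Hence the event $E_n$ that $|\tilde\zeta_v-\zeta_v|<1/4$ at all vertices of depth $n$ has probability tending to one.

At depth $n$, let $\widehat A_v$ be the integer nearest to $\tilde\zeta_v-\Theta_v$. Working toward the root, let $\widehat A_v$ be the median of the three integers nearest to

$$
m_{v,i}-\Theta_v-\sum_{w\in\Lambda_{v,i}}(\Theta_w+\widehat A_w),\qquad i=1,2,3. \tag{12}
$$

Call $v$ *irregular* if $|\zeta_v-\Theta_v-A_v|>\kappa$. Call a vertex of depth $n$ *bad* if it is irregular. Call a vertex of smaller depth *bad* if it is irregular or if at least two of its groups contain a bad child.

On $E_n$, every vertex that is not bad is decoded correctly. This is clear at depth $n$. At a smaller depth, by induction, two of the numbers in (12) are within $(K+1)\kappa<1/2$ of $A_v$.

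Disjoint subtrees are independent. If each child is bad with probability at most $2\kappa$, then its parent is bad with probability at most

$$
\kappa+3(2K\kappa)^2\le2\kappa .
$$

Thus $P(\widehat A_o\ne A_o)\le2\kappa+P(E_n^c)$, which proves (a).

(b) *Every $\sigma(S)$-measurable $\widehat A$ satisfies $P(\widehat A\ne A_o)\ge1/8$.*

Let $D_v^0=C_v$. Let $D_v^{n+1}$ consist of $C_v$, the three checks at $v$, and the data $D_w^n$ of all children $w$. The $\sigma$-fields of the $D_o^n$ increase and generate $\sigma(S)$. Put

$$
d_n=d_{\rm TV}\big((D_v^n,\zeta_v),(D_v^n,\zeta_v+1)\big),
$$

which does not depend on $v$. We show by induction that $d_n\le3/4$. By (5), $d_0\le2/3$.

The induction uses the familiar extraction of a Bernoulli component [cf. Mattner and Roos (2007)]. Let $\omega$ be the minimum of the laws of $(D_w^n,\zeta_w)$ and $(D_w^n,\zeta_w-1)$, so that $\omega$ has mass $1-d_n$. The first law dominates both $\omega$ and its translate by $+1$, and hence their average. We may therefore represent

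$$
\zeta_w=U_w+J_wB_w,
$$

where $J_w$ is an indicator with mean $1-d_n$, and $B_w$ is Bernoulli$(1/2)$ and independent of $(D_w^n,U_w,J_w)$. Do this independently for all children.

For one group, let $\Sigma=\sum_w\zeta_w$, $D=(D_w^n)_w$ and $M=\sum_wJ_w$. The distance between a binomial$(M,1/2)$ law and its unit translate equals its largest probability, which is at most $(M+1)^{-1/2}$. Since $M$ is binomial$(K,1-d_n)$, the induction hypothesis gives

$$
d_{\rm TV}\big((D,\Sigma),(D,\Sigma+1)\big)\le\Big(E\frac1{M+1}\Big)^{1/2}\le\{(K+1)(1-d_n)\}^{-1/2}\le0.02. \tag{13}
$$

To pass from $(D_v^{n+1},\zeta_v)$ to $(D_v^{n+1},\zeta_v+1)$, first replace $\zeta_v$ by $\zeta_v+1$ everywhere, including in the three checks. This changes the law by at most $d_0$. Then subtract 1 from each of the three group sums, which restores the checks. By independence and (13),

$$
d_{n+1}\le2/3+3(0.02)<3/4 .
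$$

Now let $\widehat A$ be a function of $D_o^n$ with error probability $e$. Adding 1 to $\zeta_o$ while keeping $D_o^n$ fixed adds 1 to $A_o$. So the event $\{\widehat A=A_o\}$ has probability $1-e$ under one law and at most $e$ under the other. Hence $1-2e\le3/4$. Any integer-valued $\sigma(S)$-measurable variable agrees with such functions with probability tending to one, and (b) follows.

(c) *Construction of the response.* Let $F_m$ be increasing finite-dimensional subspaces with dense union in $S^\perp$, and put $\mathcal G=\bigcap_m\sigma(F_m^\perp)$. By reverse martingale convergence, $P(A_o=j\mid\sigma(F_m^\perp))$ tends to $P(A_o=j\mid\mathcal G)$ in $L^1$ for each integer $j$. The $L^1$ error is at most $2P(A_o=j)$, so the sum of these errors over $j$ also tends to zero. Step (a) then yields

$$
E\max_jP(A_o=j\mid\mathcal G)\ge1-2\kappa .
$$

Let $A^*$ be the smallest maximizing $j$. It is $\mathcal G$-measurable and equals $A_o$ with probability at least $1-2\kappa$. By (b), it is not $\sigma(S)$-measurable. Hence, for some $j$, neither is the indicator $Y$ of $\{A^*=j\}$. Since $Y$ is a function of $X$, the subspace $S$ is not sufficient for $Y$.

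For every $m$, the variable $Y$ is $\sigma(F_m^\perp)$-measurable, and $F_m^\perp$ is the closure of the increasing spaces $S\oplus(F_l\ominus F_m)$, $l>m$. We can therefore choose $m_1<m_2<\cdots$ and indicators $Y_k$ such that

$$
P(Y_k\ne Y)\le2^{-k},\qquad Y_k\text{ is }\sigma(S\oplus W_k)\text{-measurable},\qquad W_k=F_{m_{k+1}}\ominus F_{m_k}.
$$

Almost surely, $Y_k=Y$ for all large $k$. It follows that

$$
S\oplus\bigoplus_{k\text{ odd}}W_k\qquad\text{and}\qquad S\oplus\bigoplus_{k\text{ even}}W_k
$$

are both sufficient. Their intersection is $S$, which is not. By (1), no subspace of $S$ is sufficient either, so the central subspace does not exist. $\square$

## REFERENCES

BOGACHEV, V. I. (2010). *Differentiable Measures and the Malliavin Calculus*. Amer. Math. Soc., Providence, RI.

BORELL, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.

BRASCAMP, H. J. and LIEB, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

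COOK, R. D. (1996). Graphics for regressions with a binary response. *J. Amer. Statist. Assoc.* **91** 983–992.

COOK, R. D. (1998). *Regression Graphics*. Wiley, New York.

EBERLE, A. (1999). *Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators*. *Lecture Notes in Math.* **1718**. Springer, Berlin.

FERRÉ, L. and YAO, A. F. (2003). Functional sliced inverse regression analysis. *Statistics* **37** 475–488.

FORTET, R. (1973). Espaces à noyau reproduisant et lois de probabilités des fonctions aléatoires. *Ann. Inst. H. Poincaré Sect. B* **9** 41–58.

GALLAGER, R. G. (1962). Low-density parity-check codes. *IRE Trans. Inform. Theory* **8** 21–28.

HSING, T. and REN, H. (2009). An RKHS formulation of the inverse regression dimension-reduction problem. *Ann. Statist.* **37** 726–755.

HUBER, P. J. (1981). *Robust Statistics*. Wiley, New York.

KRZAKALA, F., MÉZARD, M., SAUSSET, F., SUN, Y. F. and ZDEBOROVÁ, L. (2012). Statistical-physics-based reconstruction in compressed sensing. *Phys. Rev. X* **2** 021005.

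LEE, K.-Y., LI, B. and CHIAROMONTE, F. (2013). A general theory for nonlinear sufficient dimension reduction: Formulation and estimation. *Ann. Statist.* **41** 221–249.

LI, B. and SONG, J. (2022). Dimension reduction for functional data based on weak conditional moments. *Ann. Statist.* **50** 107–128.

LI, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–327.

LIAN, H. and LI, G. (2014). Series expansion for functional sufficient dimension reduction. *J. Multivariate Anal.* **124** 150–165.

MATTNER, L. and ROOS, B. (2007). A shorter proof of Kanter's Bessel function concentration bound. *Probab. Theory Related Fields* **139** 191–205.

SAUMARD, A. and WELLNER, J. A. (2014). Log-concavity and strong log-concavity: A review. *Stat. Surv.* **8** 45–114.

SHEPP, L. A. (1965). Distinguishing a sequence of random variables from a translate of itself. *Ann. Math. Statist.* **36** 1107–1112.

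VON WEIZSÄCKER, H. (1983). Exchanging the order of taking suprema and countable intersections of $\sigma$-algebras. *Ann. Inst. H. Poincaré Sect. B* **19** 91–100.

YIN, X., LI, B. and COOK, R. D. (2008). Successive direction extraction for estimating the central subspace in a multiple-index regression. *J. Multivariate Anal.* **99** 1733–1757.
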